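\documentclass[a4paper,11pt]{article}
\usepackage{mathpazo,fullpage,amsmath,amssymb,amsthm,float}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\gain}{\mathrm{gain}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title{\textbf{Improved Approximability of Clustering Problems\\ Without Candidate Centers}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{continuous} versions of $k$-median and $k$-means, any point of the ambient space may serve as a center. Cohen-Addad, Karthik, and Lee (SODA '21) proved that in the $\ell_\infty$-metric these problems are NP-hard to approximate below $2$ and $4$, respectively. We narrow the gap above these bounds. For every fixed $\eps>0$, with $k$ and the dimension part of the input, we give randomized polynomial-time algorithms in the $\ell_\infty$-metric that approximate:
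\begin{itemize}
\item Continuous $k$-median to a factor of $7/3+\eps$; the best factor that follows from the literature is $2+4/e+\eps\approx3.47$.
\item Continuous $k$-means to a factor of $8+\eps$; the best factor that follows from the literature is about $19.6$.
\end{itemize}
The hardness proof encodes independent sets in the choice of a center. Our algorithms use the same connection: they search for centers through the half-integral relaxation of the independent set problem.
\end{abstract}

\section{Introduction}

The $k$-median problem asks for $k$ centers that minimize the total distance from the input points to their nearest centers. The $k$-means problem asks the same for squared distances. In the \emph{discrete} versions, the centers come from a list supplied with the input. In the \emph{continuous} versions there is no such list. The $\ell_\infty$-metric is the natural setting for continuous clustering of general metric data: every finite metric embeds in it isometrically, and every center consistent with the triangle inequality is available there (Fact~\ref{fact:helly}).

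The discrete problems have seen rapid progress. For $k$-median, a $(2+\eps)$-approximation \cite{CGL25} was followed by a preprint giving the optimal factor $1+2/e+\eps$ \cite{OAIa}. For $k$-means, the factor went from $9+\eps$ \cite{ANSW20} to $5.83$ \cite{CCG25}, to $5+\eps$ \cite{BGH26}, and to about $4.9$ \cite{ACC26}.

The continuous problems are less well understood. Cohen-Addad, Karthik, and Lee \cite{CKL21} showed that in the $\ell_\infty$-metric it is NP-hard to achieve $2-\eps$ for $k$-median or $4-\eps$ for $k$-means. The standard algorithm uses the input points as candidates and solves the discrete problem. This multiplies the discrete factors by $2$ and $4$, and today gives about $3.47$ and $19.6$. Chakrabarty, Negahbani, and Sarkar \cite{CNS22} showed that the full loss can sometimes be avoided. They obtained $2.32$ for continuous facility location and $32$ for continuous $k$-means, and singled out continuous $k$-median as their main open problem. This leads to the following question.

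\begin{center}
\textit{How close to the hardness factors $2$ and $4$ can a polynomial-time algorithm get?}
\end{center}

\paragraph{Technical Barriers.}
Greedy and primal-dual algorithms give each point a budget, and repeatedly look for the center that saves the most against these budgets. With a list of candidates this search is trivial. In the $\ell_\infty$-metric it contains the maximum independent set problem, by the embedding of \cite{CKL21}, so it cannot be approximated in the usual sense. A second barrier is the limit of $k$ centers. An analysis that overcharges every center by a factor of $1+\eps$ only gives a solution with $(1+\eps)k$ centers.

\subsection{Our Results}

\begin{theorem}\label{thm:main}
For every constant $\eps>0$ there are randomized polynomial-time algorithms that, given $n$ points of $\mathbb{Q}^m$ and an integer $k$, output at most $k$ centers and with high probability approximate, in the $\ell_\infty$-metric:
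\begin{itemize}
\item the continuous $k$-median objective to within $7/3+\eps$;
\item the continuous $k$-means objective to within $8+\eps$.
\end{itemize}
\end{theorem}

\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{||l|c|c||}
\hline
 & Continuous $k$-median & Continuous $k$-means\\ \hline\hline
Hardness & $2$ \cite{CKL21} & $4$ \cite{CKL21}\\ \hline
Previous algorithms & $3.47$ \cite{OAIa} & $19.6$ \cite{ACC26}\\ \hline
This paper & $\mathbf{7/3}$ & $\mathbf{8}$\\ \hline
\end{tabular}
\caption{Approximability in the $\ell_\infty$-metric, up to $\eps$. The previous bounds come from running the cited discrete algorithms with the input points as candidates.}
\end{table}

Thus the hardness theorem of \cite{CKL21} is tight up to a factor of $7/6$ for $k$-median, and up to a factor of $2$ for $k$-means. We do not determine the exact thresholds, and we do not raise the lower bounds. Our algorithms use centers outside the input, so the guarantees are not claimed for arbitrary ambient spaces.

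\subsubsection{Searching for a Center}
A center is specified by its distances to the points, and these are subject only to pairwise constraints. We relax the constraints as Nemhauser and Trotter \cite{NT75} did for independent sets; see also \cite{HMNT93}. One minimum cut produces two vectors of radii whose average is a true center. A point that profits from both vectors loses nothing in the averaging. A point that profits from only one moves farther away, but the relaxation had counted only half of its profit. In effect, each point either keeps its distance or \emph{counts twice} (Theorem~\ref{thm:oracle}).

We use this search inside the greedy algorithm of Jain, Mahdian, Markakis, Saberi, and Vazirani \cite{JMM03}, and inside its variant for $k$-means due to Charikar et al.\ \cite{CCG25}. The factors $7/3$ and $8$ come from examining each optimal cluster at a suitably distributed random time (Lemma~\ref{lem:cluster}). The search and this analysis are our main contributions.

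\subsubsection{Opening Only $k$ Centers}
Here we follow the framework of Cohen-Addad, Grandoni, Lee, Schwiegelshohn, and Svensson \cite{CGL25}. The greedy algorithm runs in $O(\log n)$ rounds, and a walk between executions finds one with the right number of centers, of which $O(\log n)$ are unpaid. A separate sampling algorithm treats the instances in which these few centers matter. Their results assume a list of candidates, so we prove the versions that we need. To avoid the overcharging caused by coarse rounds, we open centers in very dense balls slightly early, in the spirit of Mettu and Plaxton \cite{MP03}.

\subsection{Organization of the Paper}
Section~\ref{sec:prelim} fixes notation and parameters. Section~\ref{sec:oracle} gives the search for a center, and Section~\ref{sec:greedy} analyzes the greedy algorithm. Section~\ref{sec:walk} finds an execution with $k$ centers. Section~\ref{sec:stable} treats the remaining instances and proves Theorem~\ref{thm:main}.

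\section{Preliminaries}\label{sec:prelim}

\paragraph{Notations.}
We write $d(x,y)=\|x-y\|_\infty$, $B(x,r)$ for the closed ball, and $s^+=\max\{s,0\}$. The input is a multiset $P\subset\mathbb{Q}^m$ of $n$ points. Throughout, $\eps$ is a sufficiently small rational constant. The constants in $O(\cdot)$ are absolute, and those in $O_\eps(\cdot)$ may depend on $\eps$.

\paragraph{Clustering Objectives.}
We treat both objectives at once, with
\[
(p,\Gamma,\gamma)=(1,\,1,\,7/3)\ \text{ for $k$-median},\qquad (p,\Gamma,\gamma)=(2,\,3/2,\,8)\ \text{ for $k$-means}.
\]
Let $\cost(A,S)=\sum_{v\in A}d(v,S)^p$ and $\cost(S)=\cost(P,S)$. Let $\OPT$ be the least cost of $k$ points of $\R^m$. The next fact says that the $\ell_\infty$-metric is hyperconvex \cite{AP56}.

\begin{fact}\label{fact:helly}
Let $A\subseteq P$ be nonempty and let $r_v\ge0$ for $v\in A$. There is a point $x$ with $d(v,x)\le r_v$ for all $v\in A$ if and only if $r_u+r_v\ge d(u,v)$ for all $u,v\in A$.
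\end{fact}
\begin{proof}
Necessity is the triangle inequality. For sufficiency, put $x_j=\min_{u\in A}(u_j+r_u)$ in each coordinate $j$. Then $v_j-r_v\le x_j\le v_j+r_v$ for every $v\in A$.
\end{proof}

An optimal single center $z(A)$ for $A$ can therefore be computed in polynomial time, by linear or convex quadratic programming. Minkowski's inequality and the optimality of $z(A)$ give
\begin{equation}\label{eq:center}
|A|\cdot d(z(A),y)^p\le 2^p\cost(A,y)\qquad\text{for all }y\in\R^m.
\end{equation}
We also use
\begin{equation}\label{eq:tri}
(s+s')^p\le(1+\eps)s^p+(2/\eps)s'^p\qquad\text{for all }s,s'\ge0.
\end{equation}

We may assume that $k\ge2$ and that $P$ has more than $k$ distinct points. Discrete $k$-median and $k$-means have polynomial-time constant-factor approximations in every metric \cite{JMM03,ANSW20}. Moving each center to its nearest input point multiplies the cost by at most $2^p$. Hence we can compute a set $T\subseteq P$ of $k$ distinct points whose cost $G=\cost(T)$ satisfies $\OPT\le G=O(\OPT)$.

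\paragraph{Parameters.}
Let $\delta=\eps^7$ and $\mu=\eps\delta^4$. Let $\sigma$ be the largest power of two with $\sigma^p\le\eps^3G/n^2$, and put $\xi=\sigma^p$. Define times $t_i=(1+\mu)^{i-1}\sigma$ for $i=1,\dots,L$, where $L$ is the least index with $t_L^p\ge40G$. Then $L=O_\eps(\log n)$, and $t_L/\sigma$ is polynomial in $n$. A \emph{price} is a number $f\in[\eps G/n,\,20G]$. Every price satisfies $n\xi\le\eps^2f$.

\section{Searching for a Center in the $\ell_\infty$-metric}\label{sec:oracle}

Suppose that each $v\in P$ has a \emph{budget} $\beta_v\ge0$. The \emph{gain} of a point $x\in\R^m$ is
\[
\sum_{v\in P}\bigl(\beta_v-\Gamma d(v,x)^p\bigr)^+.
\]
A \emph{star} is a nonempty $C\subseteq P$ with radii $r_v\in\{\sigma,2\sigma,\dots\}$ such that $r_u+r_v\ge d(u,v)$ for all $u,v\in C$. With $\rho=\min_{v\in C}r_v$, its \emph{score} is $\sum_{v\in C}\phi_\rho(\beta_v,r_v)$, where
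\[
\phi_\rho(\beta,r)=\Bigl(\min\bigl\{\beta-\Gamma r^p,\ \ 2\bigl(\beta-\Gamma(r+\rho)^p\bigr)\bigr\}\Bigr)^+.
\]
This function is nondecreasing in $\beta$ and nonincreasing in $r$.

\begin{theorem}\label{thm:oracle}
Given rational budgets in $[0,t_L^p]$, one can find in polynomial time a point whose gain is at least the score of every star, and at least the gain of every point of $P$.
\end{theorem}
\begin{proof}
For each $w\in P$ and each positive multiple $\rho\le t_L$ of $\sigma$, we construct a point whose gain is at least the score of every star with smallest radius $r_w=\rho$. Stars with $\rho>t_L$ have score zero. So it suffices to return the best among the constructed points and the points of $P$.

\paragraph{Construction.}
Let $V$ consist of the pairs $(v,r)$, where $v\in P$ and $r\le t_L$ is a positive multiple of $\sigma$ with $r+\rho\ge d(v,w)$. Give $(v,r)$ the weight $\phi_\rho(\beta_v,r)-\phi_\rho(\beta_v,r+\sigma)\ge0$. Form a bipartite graph on two copies of $V$, joining $(u,r)$ on the left to $(v,r')$ on the right when $r+r'<d(u,v)$. Compute an independent set $I$ of maximum weight by a minimum cut.

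Let $r'_v$ and $r''_v$ be the least radii with which $v$ occurs in $I$ on the left and on the right, or $\infty$ if it does not occur. Put $c_v=d(v,w)+\rho$. For all $u,v\in P$,
\[
\min\{r'_u,c_u\}+\min\{r''_v,c_v\}\ge d(u,v).
\]
Indeed, $r'_u+r''_v\ge d(u,v)$ by independence. The other cases follow from the triangle inequality through $w$, since each of $r'_v,r''_v,c_v$ is at least $d(v,w)-\rho$. Hence the numbers
\[
h_v=\tfrac12\bigl(\min\{r'_v,c_v\}+\min\{r''_v,c_v\}\bigr)
\]
satisfy $h_u+h_v\ge d(u,v)$. Fact~\ref{fact:helly} gives a point $x$ with $d(v,x)\le h_v$ for all $v$.

\paragraph{Analysis.}
We claim that
\[
2(\beta_v-\Gamma h_v^p)^+\ge\phi_\rho(\beta_v,r'_v)+\phi_\rho(\beta_v,r''_v).
\]
If both terms on the right are positive, use $h_v\le(r'_v+r''_v)/2$, convexity, and the first term in the definition of $\phi_\rho$. If only one is positive, say the first, then $c_v\le r'_v+2\rho$ gives $h_v\le r'_v+\rho$, and we use the second term in the definition.

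The weights telescope, so summing the claim over $v$ shows that the gain of $x$ is at least half the weight of $I$. Now take any star with smallest radius $r_w=\rho$. The pairs $(v,r)$ with $v\in C$ and $r\ge r_v$, taken on both sides, form an independent set whose weight is twice the score of the star.
\end{proof}

\section{The Greedy Algorithm with a Price per Center}\label{sec:greedy}

We define a class of executions that is flexible enough for the walk in Section~\ref{sec:walk}. Fix $s_0\in P$. A \emph{run} consists of a price $f$ and finite multisets $X_1,Y_1,\dots,X_L,Y_L$ of points, called its \emph{stages}. Round $i$ consists of the \emph{greedy stage} $X_i$ followed by the \emph{early stage} $Y_i$. Put $S_0=\{s_0\}$ and $S_i=S_{i-1}\cup X_i\cup Y_i$, counting points with multiplicity.

The \emph{level} of $v$ in round $i$, and its budget when the open centers are $S\supseteq S_{i-1}$, are
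\[
a_v^i=\max_{1\le j\le i}\ \min\{t_j,\,d(v,S_{j-1})\},\qquad
\beta_v^i(S)=\min\bigl\{(a_v^i)^p,\ \Gamma d(v,S)^p\bigr\}.
\]
In words, the level grows until it reaches an open center. Write $a_v=a_v^L$. Since $t_j$ increases and $d(v,S_j)$ does not, we have
\begin{equation}\label{eq:levels}
a_v^i=\min\{t_i,a_v\},\qquad a_v\le\max\{t_i,\,d(v,S_i)\},\qquad \beta_v^i(S)\ge\min\{t_i,\,d(v,S)\}^p.
\end{equation}

Each stage has a rule for opening a point and a rule for stopping. Let $N_i(u)=P\cap B(u,\delta t_i)$.
\begin{itemize}
\item \textbf{Greedy stage.} Gains and scores refer to the budgets $\beta^i(S)$. A point is \emph{justified} given $S$ if its gain is at least $f-\xi$. The set $S$ is \emph{complete} if the score of every star and the gain of every point of $P$ are at most $f+\xi$.
\item \textbf{Early stage.} A point is \emph{justified} given $S$ if it equals $z(N_i(u))$ for some $u\in P$ with $|N_i(u)|t_i^p\ge(1-22\delta)f$ and $d(u,S)\ge(1+3\delta)t_i$. The set $S$ is \emph{complete} if every $u\in P$ with $|N_i(u)|t_i^p\ge(1-20\delta)f$ has $d(u,S)\le(1+5\delta)t_i$.
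\end{itemize}
Both notions are \emph{monotone} within a stage. A justified point stays justified when points of that stage are removed from $S$. A complete set stays complete when points are added.

Let $Z$ be a stage, and let $S^-$ consist of $s_0$ and all earlier stages. We call $Z$ \emph{valid} if $S^-\cup Z$ is complete and, after at most three \emph{free} points of $Z$ are set aside, the rest can be ordered so that each is justified given $S^-$ and its predecessors. A run is valid if all its stages are.

\begin{theorem}\label{thm:lmp}
Consider a valid run with price $f$ and $J$ justified points. For every nonempty $O\subset\R^m$ with $|O|\le n$,
\[
\cost(S_L)+(f-\xi)J\le(\gamma+O(\eps))\cost(O)+f|O|+O(\eps G).
\]
\end{theorem}

Fix a valid run for the rest of this section. List its points stage by stage, with the free points last in each stage. Let $\gain(x)$ be the gain of $x$ in its round, when $s_0$ and the points before $x$ are open.

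\begin{lemma}\label{lem:pay}
$\cost(S_L)+\sum_x\gain(x)\le\sum_{v\in P}a_v^p$.
\end{lemma}
\begin{proof}
Start with all levels and budgets equal to zero. The start of round $i$ raises the budget of $v$ by at most $(a_v^i)^p-(a_v^{i-1})^p$. Opening $x$ lowers the total budget by exactly $\gain(x)$. At the end, $\beta_v^L(S_L)$ is at most the gain of the point $v$, and so at most $f+\xi<t_L^p$. By \eqref{eq:levels} it is therefore at least $d(v,S_L)^p$.
\end{proof}

\subsection{The Levels of One Cluster}

The following lemma contains all the numerical work. Write $\phi=\phi_1$. Let $\Delta(R)=R-3$ if $p=1$, and $\Delta(R)=\frac65(R^2-9)$ if $p=2$.

\begin{lemma}\label{lem:num}
There is a random variable $\tau\in[\gamma,4^p]$ with the following properties. Let $R\ge3$ and $r\ge1$, and put $\Delta=\Delta(R)$ and $D=\Delta-\gamma(r^p-1)$. Then:
\begin{enumerate}
\item[(i)] $\E\bigl[\phi(\tau,1)\cdot\mathbf 1_{\tau\le s}\bigr]\ge s-\gamma$ for $s\le4^p$.
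\item[(ii)] $\phi(s,r)\ge s-\gamma r^p$ for $s\ge0$, and $\phi(s+\Delta,r)\ge\phi(s,1)+D$ for $s\ge\gamma$.
\item[(iii)] $\phi\bigl(\Gamma((R-r)^+)^p,\,r\bigr)\ge D$.
\item[(iv)] $\E\,\phi(\tau+\Delta,r)\ge(R+r)^p-\gamma r^p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Give $\tau$ the density $1/\phi(s,1)$ on $[\gamma,4^p)$, and put the remaining mass $\pi_0$ at $4^p$. For $p=1$ we have $\phi(s,1)=\min\{s-1,\,2s-4\}$ on this interval, so
\[
\pi_0=1-\tfrac12\ln3-\ln\tfrac32=0.04522\ldots.
\]
For $p=2$ we have $\phi(s,1)=\min\{s-\frac32,\,2s-12\}$, so
\[
\pi_0=1-\ln\tfrac32-\ln\tfrac{29}{18}=0.11761\ldots.
\]
Thus $\tau$ is well defined, and (i) is immediate.

\paragraph{Proof of (ii).}
The first inequality follows from $\Gamma(r+1)^p\le2^p\Gamma r^p\le\gamma r^p$. For the second, both terms in the definition of $\phi(s,1)$ are positive. Passing to $\phi(s+\Delta,r)$ changes them by $\Delta-\Gamma(r^p-1)$ and by $2\Delta-2\Gamma((r+1)^p-2^p)$. Both changes are at least $D$. For $p=2$ this uses $(r+1)^2-4\le2(r^2-1)$.

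\paragraph{Proof of (iii).}
We may assume $D>0$, and then $r<R$. For $p=1$ the two terms are $R-2r$ and $2(R-2r-1)$, and $D\le R-2r-1$. For $p=2$ we have $D=1.2R^2-2.8-8r^2$, and the two terms satisfy
\begin{align*}
\tfrac32\bigl((R-r)^2-r^2\bigr)&=D+0.3(R-5r)^2+0.5r^2+2.8\ \ge\ D,\\
3\bigl((R-r)^2-(r+1)^2\bigr)&=1.5D+0.75(4r-R-1)^2+0.15(R-3)(3R-1)\ \ge\ D.
\end{align*}

\paragraph{Proof of (iv) for $p=1$.}
Put $u=r-1-\Delta$ and $\psi(y)=(\min\{y,2y-2\})^+$. The left side of (iv) is $\E\,\psi(\tau-1-u)$. The right side is $2-u-r/3$, which is at most $5/3-u-u^+/3$ because $r\ge1+u^+$. If $u\le0$, then $\psi(\tau-1-u)\ge\psi(\tau-1)-u$, and (i) finishes the proof. For $u\ge0$ we must show that
\[
F(u)=\E\,\psi(\tau-1-u)+\tfrac43u-\tfrac53
\]
is nonnegative. This function is Lipschitz, and almost everywhere
\[
F'(u)=\tfrac43-2\Pr[\tau>2+u]+\Pr[\tau>3+u].
\]
Since $\Pr[\tau>3]<1/2$, it decreases on $[0,\frac13]$ and increases on $[1,\infty)$. On $(\frac13,1)$ we have $F''(u)=\frac1u-\frac1{2+u}\ge\frac23$. Integration gives
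\begin{align*}
F(\tfrac12)&=1-\tfrac12\ln2-3\ln\tfrac54-\tfrac12\ln\tfrac65+\tfrac52\pi_0=0.0059\ldots,\\
F'(\tfrac12)&=\tfrac43-\ln2-2\ln\tfrac32+\ln\tfrac65-\pi_0=-0.0336\ldots.
\end{align*}
Hence $F\ge F(\frac12)-\frac34F'(\frac12)^2>0$ on $[\frac13,1]$.

\paragraph{Proof of (iv) for $p=2$.}
Here $\tau\in[8,16]$, and
\[
\E\tau=\tfrac{27}4+6\ln\tfrac32+\tfrac32\ln\tfrac{29}{18}+16\pi_0=11.77\ldots>0.55\cdot8+0.45\cdot16.
\]
Let $g_1(s)=s+\Delta-\frac32r^2$ and $g_2(s)=2(s+\Delta)-3(r+1)^2$. Their minimum $g$ is concave and increasing, so the left side of (iv) is at least $0.55\,g(8)+0.45\,g(16)$. If $g(8)=g_1(8)$ then $g(16)=g_1(16)$, which leaves three cases. Put $x=R-3\ge0$, $y=r-1\ge0$, and $Q=(R+r)^2-8r^2$. Then
\begin{align*}
0.55\,g_1(8)+0.45\,g_1(16)-Q&=0.2(R-5r)^2+0.5r^2+0.8,\\
0.55\,g_2(8)+0.45\,g_1(16)-Q&=(0.86x^2-2xy+4.675y^2)+3.16x+0.05y+0.725,\\
0.55\,g_2(8)+0.45\,g_2(16)-Q&=(2y-1-x/2)^2+1.15x^2+5.4x+2.2.
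\end{align*}
All three expressions are positive.
\end{proof}

\begin{lemma}\label{lem:cluster}
Let $o\in\R^m$, let $C\subseteq P$ be nonempty, and for $v\in C$ let $r_v\ge d(v,o)$ be a positive multiple of $\sigma$. Then
\[
\sum_{v\in C}a_v^p\le(1+\mu)^p\Bigl(f+\xi+\gamma\sum_{v\in C}r_v^p\Bigr).
\]
\end{lemma}
\begin{proof}
The radii make $C$ a star. Rescale so that the smallest radius is $1$; then $t_1\le1$. Put $b_v=a_v/(1+\mu)$. For $s\ge\gamma$, let $i(s)$ be the least $i$ with $t_i^p\ge s$, or $L$ if there is none. In both cases $t_{i(s)}^p<(1+\mu)^ps$.

\paragraph{Choice of the time.}
Let $R$ be the largest number $R\ge3$ with
\[
d\bigl(o,\,S_{i(4^p+\Delta(R))}\bigr)\ge R,
\]
and let $R=3$ if there is none. The maximum exists because the left side is nonincreasing and left-continuous in $R$. Put $\Delta=\Delta(R)$. The displayed inequality fails for every $R'>R$. Applying \eqref{eq:levels} and letting $R'$ decrease to $R$, we get
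\begin{equation}\label{eq:late}
b_v^p\le\max\{4^p+\Delta,\ (R+r_v)^p\}\qquad\text{for all }v\in C.
\end{equation}
Let $i=i(\tau+\Delta)$, a random round, and let $\beta_v=\beta_v^i(S_i)$. Completeness of the greedy stage gives $\sum_{v\in C}\phi(\beta_v,r_v)\le f+\xi$. It therefore suffices to prove, for each $v\in C$, that
\[
\E\,\phi(\beta_v,r_v)\ge b_v^p-\gamma r_v^p.
\]

\paragraph{One point of the cluster.}
Fix $v$ and drop the subscript. Put $D=\Delta-\gamma(r^p-1)$ and $s=b^p-\Delta$. The required lower bound is then $D+s-\gamma$.

Suppose that $\tau\le s$. Then $a^p\ge(1+\mu)^p(\tau+\Delta)>t_i^p$. So $i<L$, and \eqref{eq:levels} gives $d(v,S_i)>t_i$ and $\beta=t_i^p\ge\tau+\Delta$. By Lemma~\ref{lem:num}(ii),
\begin{equation}\label{eq:active}
\phi(\beta,r)\ge\phi(\tau+\Delta,r)\ge\phi(\tau,1)+D.
\end{equation}
Suppose instead that $\tau>s$. Then $a_v^i\ge b$, so $\beta\ge\min\{b^p,\Gamma d(v,S_i)^p\}$. We claim that
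\begin{equation}\label{eq:frozen}
\phi(\beta,r)\ge\min\{D+s-\gamma,\ D\}.
\end{equation}
This is trivial if $D\le0$. If $D>0$, then $R>3$, so $d(o,S_i)\ge R$ and $d(v,S_i)\ge(R-r)^+$. The claim now follows from Lemma~\ref{lem:num}(ii) and (iii).

There are three cases. If $s<\gamma$, then \eqref{eq:frozen} always applies and gives the required bound. If $\gamma\le s\le4^p$, then \eqref{eq:active}, \eqref{eq:frozen}, and Lemma~\ref{lem:num}(i) give
\[
\E\,\phi(\beta,r)\ge D+\E\bigl[\phi(\tau,1)\cdot\mathbf 1_{\tau\le s}\bigr]\ge D+s-\gamma.
\]
If $s>4^p$, then $b\le R+r$ by \eqref{eq:late}, and \eqref{eq:active} always applies. Its first inequality and Lemma~\ref{lem:num}(iv) finish the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lmp}}

Assign each point to a nearest center of $O$. This partitions $P$ into clusters. Let $r_v$ be the least positive multiple of $\sigma$ that is at least $d(v,O)$. By \eqref{eq:tri},
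\[
\sum_{v\in P}r_v^p\le(1+\eps)\cost(O)+O(\eps G).
\]

\paragraph{Removing the loss in the price.}
We show that every cluster $C$ satisfies
\begin{equation}\label{eq:exact}
\sum_{v\in C}a_v^p\le f+\xi+(\gamma+O(\eps))\sum_{v\in C}r_v^p.
\end{equation}
If $\sum_{v\in C}r_v^p\ge\delta^4f$, this follows from Lemma~\ref{lem:cluster} and $\mu=\eps\delta^4$. So assume that $C$ is nonempty and $\sum_{v\in C}r_v^p<\delta^4f$.

Let $t=t_i$ be the largest time with $|C|((1+9\delta)t)^p\le f$. It exists because $n\sigma^p\le\eps^2f$, and $i<L$. Hence $|C|t^p\ge(1-19\delta)f$. At most $\delta f/t^p$ points of $C$ have $r_v>\delta t/2$. Let $u$ be one of the other points of $C$. They all lie in $N_i(u)$, so $|N_i(u)|t^p\ge(1-20\delta)f$. Completeness of the early stage gives $d(u,S_i)\le(1+5\delta)t$. By \eqref{eq:levels}, every $v\in C$ has $a_v\le(1+6\delta)t+r_v$. Minkowski's inequality now gives
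\[
\Bigl(\sum_{v\in C}a_v^p\Bigr)^{1/p}\le\Bigl(\frac{1+6\delta}{1+9\delta}+\delta^2\Bigr)f^{1/p}\le f^{1/p},
\]
which proves \eqref{eq:exact}.

\medskip
It remains to pay for the justified points of the early stages, whose gains may be less than $f-\xi$. Let $h=z(N)$ be such a point, where $N=N_i(u)$. Put $t=t_i$, and let $S$ be the set open just before $h$. By \eqref{eq:center} we have $d(h,u)\le2\delta t$. So $N\subseteq B(h,3\delta t)$ and $d(h,S)\ge t$. In particular, the balls $B(h,t/3)$ of different such points are disjoint. Call $h$ \emph{far} if $d(h,O)>\eps^3t$, and \emph{near} otherwise.

\paragraph{Far points.}
Each $v\in N$ has budget $t^p$, so $\gain(h)\ge|N|(t^p-\Gamma(3\delta t)^p)\ge(1-27\delta)f$. If $h$ is far, then $\cost(N,O)\ge|N|(\eps^3t/2)^p\ge\eps^6f/8$. Since $\delta=\eps^7$, we obtain
\begin{equation}\label{eq:far}
f-\gain(h)\le O(\eps)\cost(N,O).
\end{equation}

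\paragraph{Near points.}
Let $O_h=O\cap B(h,2\eps^3t)$, and let $C_h$ be the union of the clusters of these centers. Note that $N\subseteq C_h$. We prove
\begin{equation}\label{eq:near}
\sum_{v\in C_h}a_v^p+f-\gain(h)\le f|O_h|+(\gamma+O(\eps))\cost(C_h,O).
\end{equation}

Take $v\in C_h$ and put $x=d(v,h)$. If $a_v>t$, then $a_v\le x$ by \eqref{eq:levels}. Otherwise $a_v^i=a_v$, and $v$ contributes at least $\beta_v^i(S)-\Gamma x^p$ to $\gain(h)$. Moreover,
\[
a_v^p-\beta_v^i(S)\le\bigl(t^p-\Gamma((t-x)^+)^p\bigr)^+,
\]
which is at most $x$ for $p=1$ and at most $3x^2$ for $p=2$. In every case, $a_v^p$ exceeds the contribution of $v$ by at most $\gamma x^p$. Hence \eqref{eq:near} follows once we show
\begin{equation}\label{eq:move}
\gamma\cost(C_h,h)\le f(|O_h|-1)+(\gamma+O(\eps))\cost(C_h,O).
\end{equation}

Let $A=P\cap B(h,\eps^2t)$. By \eqref{eq:levels}, each point of $A$ contributes at least $(1-O(\eps^2))t^p$ to the gain of $u$ given $S$. That gain is at most $f+\xi$, because $S$ is complete for the greedy stage of round $i$. Therefore $|A|t^p\le(1+O(\eps^2))f$, and so $|A\setminus N|=O(\eps^2)|N|$.

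Every $v\in C_h\setminus A$ has $d(v,O)\ge(1-2\eps)d(v,h)$, so only the points of $C_h\cap A$ remain. If $|O_h|\ge2$, we use $\gamma\cost(A,h)\le\gamma|A|(\eps^2t)^p\le f$. If $O_h=\{o\}$, then $\cost(N,h)\le\cost(N,o)$. For the set $A'=(C_h\cap A)\setminus N$, inequalities \eqref{eq:tri} and \eqref{eq:center} give
\[
\cost(A',h)\le(1+\eps)\cost(A',o)+O(\eps)|N|\,d(h,o)^p\le(1+\eps)\cost(A',o)+O(\eps)\cost(N,o).
\]
This proves \eqref{eq:move}.

\paragraph{Summation.}
The sets $O_h$ are pairwise disjoint, and so are the sets $N$. Add \eqref{eq:near} over the near points, \eqref{eq:exact} over the clusters contained in no $C_h$, and \eqref{eq:far} over the far points. Justified points of greedy stages have gain at least $f-\xi$, free points have nonnegative gain, and $\xi|O|\le\eps G$. The theorem now follows from Lemma~\ref{lem:pay}. \qed

\section{Finding a Run with $k$ Centers}\label{sec:walk}

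Put $q=6L+1=O_\eps(\log n)$. In a valid run, all but at most $q$ points of $S_L$ are justified. The proof below adapts the walk between solutions of \cite{CGL25}.

\begin{theorem}\label{thm:walk}
There is a deterministic polynomial-time algorithm with the following guarantee. If some nonempty set $O$ has $|O|\le k-q$ and $\cost(O)\le2G$, then it outputs at most $k$ centers of cost at most $\gamma\cost(O)+O(\eps G)$.
\end{theorem}
\begin{proof}
A valid run with $|S_L|=k$ has $J\ge k-q\ge|O|$, so it has the required cost by Theorem~\ref{thm:lmp}. We search for such a run.

\paragraph{The default procedure.}
In a greedy stage, add the point given by Theorem~\ref{thm:oracle} as long as its gain is at least $f$. In an early stage, add $z(N_i(u))$ as long as some $u\in P$ has $|N_i(u)|t_i^p\ge(1-21\delta)f$ and $d(u,S)\ge(1+4\delta)t_i$. Ties are broken in a fixed way.

Whatever the stage already contains, this procedure appends justified points until the set is complete. Every sequence of justified points has polynomial length. In a greedy stage each point lowers the total budget by at least $f-\xi$, and in an early stage no $u$ is used twice.

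A \emph{partial run} is a price with some valid initial stages. Its \emph{size} is the value of $|S_L|$ when the default procedure fills in the remaining stages. Call it \emph{low} if its size is less than $k$, and \emph{high} if its size exceeds $k$. We stop as soon as we meet a partial run of size $k$.

Call two partial runs \emph{close} if one is obtained from the other by changing the price, and moving each point, by at most $\omega$. This changes levels and distances by at most $\omega$. Choose $\omega>0$ of polynomial bit length so that $\omega\le\min\{\delta\sigma,\delta\xi/2\}$ and so that gains and scores change by at most $\xi/2$. The thresholds of the default procedure leave enough room for these changes. Thus, for two close partial runs, the default next stage of either one is valid for both, with no free points.

\paragraph{Choosing the price.}
If the default run with $f=\eps G/n$ has at most $k$ points, we output it; Theorem~\ref{thm:lmp} gives the required cost, since $f|O|\le\eps G$. Otherwise this price is high. For $f=20G$, Theorem~\ref{thm:lmp} gives $(f-\xi)J\le17G+f(k-q)$. Hence $J\le k-q$, and the size is at most $k$. Bisection on $f$ now yields two close partial runs with no stages, one low and one high.

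\paragraph{Advancing by one stage.}
Let $\Pi$ and $\Pi'$ be close, with $\Pi$ low and $\Pi'$ high. Let $H$ and $H'$ be their default next stages. Then $(\Pi,H)$ is low and $(\Pi',H')$ is high. If $(\Pi',H)$ is high, we continue with the close pair $(\Pi,H)$, $(\Pi',H)$. So assume that $(\Pi',H)$ is low.

We transform $H$ into $H'$ by polynomially many insertions and deletions of single points. Every intermediate multiset will be a valid next stage for $\Pi'$ with at most two free points. Suppose that the current multiset is a complete sequence $(H'_0,A)$ of justified points, where $H'_0$ is a prefix of $H'$. Initially $H'_0$ is empty and $A=H$. Append the next point $e$ of $H'$, obtaining $(H'_0,A,e,A')$ with $A'$ empty. While $A$ is nonempty, do the following:
\begin{enumerate}
\item Choose $y\in A$, and compute the points that the default procedure would append to $(H'_0,A-y,e,A')$.
\item Append these points to $A'$ one at a time, and then delete $y$.
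\end{enumerate}
By monotonicity, every multiset along the way is complete, and only $e$ and $y$ need to be free. Once $A$ is empty, $e$ is justified as well, so we have extended the prefix by one point. When the prefix is all of $H'$, we delete the remaining points one at a time.

Some two consecutive multisets $Z$ and $Z+x$ in this walk give one low and one high partial run. A second copy of $s_0$ changes no distance, so the size with $Z+s_0$ is exactly one more than the size with $Z$. Unless we stop, these two sizes lie on the same side of $k$. For every point $x'$ of the segment from $s_0$ to $x$, the stage $Z+x'$ is valid with at most three free points. Bisection on this segment gives two close partial runs, one low and one high, each with one more stage than before.

\paragraph{Termination.}
Close partial runs with all $2L$ stages have equal size. So we must meet a partial run of size $k$ by the last stage. Every point used is $s_0$, an output of Theorem~\ref{thm:oracle}, a point $z(N_i(u))$, or a bisection point between $s_0$ and one of these. Their bit lengths are polynomial in the input, and so is the running time.
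\end{proof}

\section{Approximability of Continuous $k$-median and $k$-means}\label{sec:stable}

It remains to treat the instances in which $q$ centers cannot be spared. On these we match the hardness factor $2^p$. The deletion argument below is similar to those in \cite{CKM16,FLNS21}. Recovering logarithmically many missing centers by sampling follows \cite{CGL25}; see also \cite{OAIb}.

\begin{theorem}\label{thm:stable}
There is a randomized polynomial-time algorithm such that, on every instance, at least one of the following holds:
\begin{itemize}
\item Some nonempty set of at most $k-q$ centers has cost at most $\OPT+O(\eps G)$.
\item With high probability, the algorithm outputs at most $k$ centers of cost at most $2^p\OPT+O(\eps G)$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $O$ be an optimal set of $k$ centers, with clusters $C_o$. For $s\in T$, let $\ell_s=d(s,T-s)$. Call $s$ \emph{distant} if $d(s,O)>\ell_s/32$, and let $K$ be the number of distant points.

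\paragraph{Many distant points.}
Suppose that $K\ge4q/\eps$. Fix a nearest neighbor in $T$ for each point of $T$. Select each point of $T$ independently with probability $1/2$. Let $A$ consist of the selected distant points whose neighbor is not selected. For some outcome, $|A|\ge K/4$. If the point of $T$ nearest to $v$ is $s\in A$, then
\[
d(v,T\setminus A)\le d(v,s)+\ell_s\le33\,d(v,T)+32\,d(v,O).
\]
Thus $\cost(T\setminus A)=O(G)$. Replace each point of $T\setminus A$ by its nearest center of $O$, and call the result $O_0$. Then $d(v,O_0)\le2d(v,T\setminus A)+d(v,O)$, so $\cost(O_0)=O(G)$. Also $|O\setminus O_0|\ge K/4$. Deleting $q$ random centers of $O\setminus O_0$ from $O$ raises the expected cost by at most $(4q/K)\cost(O_0)=O(\eps G)$. So the first alternative holds.

From now on, assume $K<4q/\eps$, and put $M=\lceil8q/\eps\rceil=O_\eps(\log n)$.

\paragraph{Improving $T$.}
Let $P_s=P\cap B(s,\ell_s/8)$. Let $s'$ be the point of $P\cap B(s,\ell_s/16)$ that minimizes $\cost(P_s,s')$, and let $T'=\{s':s\in T\}$. Since $s$ is a candidate for $s'$, and $d(v,s')\le\frac32d(v,s)$ for $v\notin P_s$, we have $\cost(T')\le3G$.

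Match $s$ to $o\in O$ if $s$ is not distant and $O\cap B(s,\ell_s/3)=\{o\}$. These $k$ balls are disjoint, and at most $K$ of them miss $O$. So at most $K$ of them contain two or more centers, and at most $2K\le M$ centers of $O$ are unmatched.

Suppose that $s$ is matched to $o$. Then $P_s\subseteq C_o$. The input point nearest to $o$ is a candidate for $s'$, so $\cost(P_s,s')\le2^p\cost(P_s,o)$. For $v\notin P_s$ we have $d(v,o)\ge3\ell_s/32\ge d(s',o)$. Therefore
\[
\cost(C_o,s')\le2^p\cost(C_o,o).
\]

\paragraph{Sampling the missing centers.}
Let $o$ be unmatched with $C_o$ nonempty, and define $\bar r$ by $|C_o|\bar r^p=\cost(C_o,o)$. Call $x$ \emph{good} for $o$ if $d(x,o)\le(1+\eps)^2\bar r$ or $|C_o|d(x,o)^p\le\eps^2G/M$. By Minkowski's inequality or \eqref{eq:tri}, a good point satisfies
\[
\cost(C_o,x)\le(2^p+O(\eps))\cost(C_o,o)+2\eps G/M.
\]
Call $o$ \emph{missing} if no point of $T'$ is good for it. In that case, at least $\eps|C_o|/2$ points of $C_o$ lie within $(1+\eps)\bar r$ of $o$, by Markov's inequality. They are good for $o$, and each is at distance at least $\eps\,d(o,T')/2$ from $T'$. A point $v\in P$ drawn with probability proportional to $d(v,T')^p$ is therefore one of them with probability at least $\eps^5/(24M)$.

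Guess the number $j\le M$ of missing centers, and let $U$ consist of $j$ independent draws. With probability at least
\[
j!\,\bigl(\eps^5/(24M)\bigr)^j\ge e^{-M}(\eps^5/24)^M=n^{-O_\eps(1)},
\]
it contains one such point for each missing center. Assume this happens. The other clusters are served by at most $k-j$ points of $T'$. So there is a set $A\subseteq T'$ with $|A|=j$ such that $W=(T'\setminus A)\cup U$ has cost at most $2^p\OPT+O(\eps G)$. If $j=0$, we output $T'$.

\paragraph{Choosing the centers to delete.}
Mark each point of $T'$ independently with probability $\eps$. Let $W_0$ consist of $U$ and the unmarked points. Assign each input point to a nearest point of $T'\cup U$. Give a marked point $s$ the weight $\sum_v(d(v,W_0)^p-d(v,s)^p)$, where $v$ ranges over the points assigned to $s$. Delete the $j$ marked points of least weight from $T'\cup U$, discarding the trial if fewer than $j$ are marked. The resulting cost is at most $\cost(T'\cup U)$ plus the deleted weight.

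Condition on the event that every $s\in A$ is marked and that a fixed nearest point to $s$ in $W$ lies in $W_0$. This event has probability at least $(\eps(1-\eps))^M$. Let $v$ be assigned to $s\in A$. Then
\[
d(v,W_0)\le d(v,s)+d(s,W)\le3d(v,W).
\]
With conditional probability at least $1-\eps$, the point of $W$ nearest to $v$ lies in $W_0$. Hence $\cost(T'\cup U)$ plus the weight of $A$ has conditional expectation at most $(1+9\eps)\cost(W)$. The deleted weight is at most the weight of $A$. By Markov's inequality, the output has cost at most $(1+O(\eps))\cost(W)$ with conditional probability at least $\eps/2$.

One trial thus succeeds with probability $n^{-O_\eps(1)}$. We return the best of polynomially many trials.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the algorithms of Theorems~\ref{thm:walk} and~\ref{thm:stable}, and return the cheapest feasible solution among their outputs and $T$. Under the first alternative of Theorem~\ref{thm:stable}, Theorem~\ref{thm:walk} gives cost at most $\gamma\OPT+O(\eps G)$. Under the second, the same bound holds with high probability, because $2^p\le\gamma$. Since $G=O(\OPT)$, rescaling $\eps$ completes the proof.
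\end{proof}

Tuning the constants in our proof cannot reach the factor $2$. For $p=1$, the density in Lemma~\ref{lem:num} has total mass at most one only when $\gamma\ge2+9/(4e^2)\approx2.305$. Whether $2$ and $4$ are the true thresholds remains open.

\end{document}
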